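\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CM}{\overline{\mathcal{M}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\del}{\partial}
\newcommand{\vf}[1]{\langle #1\rangle}

\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Marker angles and the Nijenhuis operator]{Marker angles, the Nijenhuis operator and descendant recursion in contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rossi's theorem that the non-equivariant correlators of contact homology define an invariant Nijenhuis operator $N$, which generates the gravitational descendants from the primary theory. The proof takes place on the ordinary moduli spaces. The substitution $q\mapsto q+\eta\,\delta q$, where $\eta$ is the angular form of an asymptotic marker, turns the proof that the differential squares to zero into the proof of one Fr\"olicher--Nijenhuis equation. This equation says that $N$ is closed and that its torsion is exact. The recursion is the Poincar\'e--Lelong formula for an explicit section of the cotangent line. As in the original theorem, transversality and gluing are assumed.
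\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Many integrable hierarchies are produced from a few initial flows by applying one operator repeatedly. The condition which makes the new flows commute is the vanishing of the Nijenhuis torsion
$$T(N)(Y,Y')=[NY,NY']-N[NY,Y']-N[Y,NY']+N^2[Y,Y'].$$
Symplectic field theory \cite{EGH} also produces commuting flows. The differential of the contact homology of a contact manifold $V$ is an odd vector field $X$ on a formal superspace $\mathbf Q$, and gravitational descendants \cite{F} give vector fields $X_{\alpha,n}$ which commute in the homology of the Lie derivative $\LL_X$. Rossi discovered the operator behind these flows. By counting $S^1$-parametrized cylinders with extra punctures he defined a $(1,1)$-tensor $N$ on $\mathbf Q$, a nonlinear version of the degree $-2$ map of Bourgeois and Oancea \cite{BO}, with the following properties.

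\begin{main}[{\cite[Theorems 2.1, 2.4 and 2.6]{R}}]
Let $(\theta_\alpha)$ be a basis of $H^*(V)$ and let $t=t^\alpha\theta_\alpha$.
\begin{enumerate}
\item[(a)] $\LL_XN=0$, and the class of $N$ is an invariant of the contact structure.
\item[(b)] $T(N)=0$ in $\LL_X$-homology.
\item[(c)] For $n\geq1$ one has, in $\LL_X$-homology,
$$X_{\alpha,n}=N(X_{\alpha,n-1})+C^\mu_{\alpha,n-1}X_{\mu,0},\qquad\text{where}\quad C^\mu_{\alpha,n-1}\theta_\mu=\theta_\alpha\,\frac{t^n}{n!}\ \text{ in }H^*(V).$$
\end{enumerate}
\end{main}

The proof in \cite{R} analyses the boundary of a different auxiliary moduli space for each part: parametrized cylinders for (a), curves with three coupled markers for (b), and curves with two marked points on a constrained meridian for (c). In the last space nodal curves occur in codimension one, and the identity obtained from it has to be combined with the string equation of \cite{FR1}.

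Here we apply Stokes' theorem only on the ordinary moduli spaces, and we do not use the string equation. The marker at the positive puncture identifies the domain of a curve with a punctured plane, up to translations and positive dilations. The marker at each negative puncture therefore has an angle $\vartheta$, and \emph{these angles add under gluing}. If we replace each variable $q$ in the definition of $X$ by $q+d\vartheta\,\delta q$, where $\delta$ is the exterior differential of $\mathbf Q$, we obtain a vector-valued form
$$K=X+N+K_2+\cdots .$$
By additivity, the usual proof of $[X,X]=0$ proves $[K,K]=0$, and hence
$$\LL_XN=0,\qquad T(N)=-\LL_XK_2 .$$
The same substitution in the cobordism map gives invariance. For (c), the differential $dw$ of the coordinate of the plane is a section of the cotangent line at the marked point. Its zeros give the term with $C^\mu_{\alpha,n-1}$, and its rotation by $\vartheta$ under gluing gives the term with $N$.

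Several ingredients come from earlier work. The component $K_2$ is Rossi's correlator with three coupled markers in another notation. The addition of angles is the composition law of framed little discs \cite{G,KSV}. Merkulov \cite{M} studied homological vector fields commuting with an exterior differential, under the name of Nijenhuis$_\infty$ structures, and $K$ defines one. The algebra on which $K$ acts is a de Rham counterpart of the non-equivariant algebra of Ekholm and Oancea \cite{EO}. Descendant recursion for cylindrical contact homology is due to Fabert and Rossi \cite{FR2}. The argument closest to our proof of (c) is that of He \cite{H}. For planes with one marked point in a subcritical Stein filling, he trivializes the cotangent line by the positive marker and counts zeros by winding numbers. We use the same trivialization, now in the presence of negative punctures, further marked points and ghost bubbles. Its analogue in Gromov--Witten theory is the divisor relation for $\psi_i+\psi_j$ in \cite{LP}.

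The theorem of \cite{R} is stated up to transversality, and so is ours. The assumptions are listed in Section \ref{moduli} and discussed in Remark \ref{rigour}, and Remark \ref{dphi} makes one point in the definition of $N$ precise. The extension to rational SFT announced in the last section of \cite{R} is not treated here.

\section{Notions from contact homology}

\subsection{Moduli spaces}\label{moduli}
Let $V$ be a closed contact manifold of dimension $2m-1$, with a nondegenerate contact form and a cylindrical almost complex structure on $\IR\times V$. A closed Reeb orbit $\gamma$ covers a simple orbit $\bar\gamma$ with multiplicity $\kappa_\gamma$. We identify $\bar\gamma$ with $\IR/\IZ$ using a base point and the rescaled Reeb flow. To each good orbit corresponds a variable $q^\gamma$ of degree $m-3+\CZ(\gamma)$. For $\Gamma=(\gamma_1,\dots,\gamma_k)$ we write
$$q^\Gamma=q^{\gamma_1}\cdots q^{\gamma_k},\qquad \kappa_\Gamma=\kappa_{\gamma_1}\cdots\kappa_{\gamma_k},\qquad \Gamma_0=(\gamma_1,\dots,\gamma_{k-1}).$$

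Let $\CM=\CM_{r,A}(\gamma,\Gamma)$ be the compactified space \cite{BEHWZ} of rational curves in the class $A$, with one positive puncture at $\gamma$, negative punctures at $\Gamma$, and $r$ marked points. Every connected floor is taken modulo translation. Every puncture carries an asymptotic marker pointing to the base point of its orbit. We assume the standard description of these spaces.

\begin{enumerate}
\item[(M1)] $\CM$ is a compact oriented weighted branched orbifold with corners of the expected dimension, which is $|q^\gamma|+|q^\Gamma|+1$ modulo $2$. For fixed $\gamma$ and $r$ only finitely many are nonempty. The evaluation maps, and the domain with its markers, vary smoothly. Relabelling marked points preserves the orientation, and relabelling negative punctures changes it as it changes $q^\Gamma$. Moving a marker to its next position reverses the orientation exactly when the orbit is bad.
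\item[(M2)] The boundary faces are the spaces $(\CM'\times\CM'')/\IZ_\kappa$ of two-floor curves with matching markers, $\kappa$ being the multiplicity of the connecting orbit. We always label the connecting puncture as the last one of the upper floor $\CM'$. If $\CM'$ has negative orbits $(\Gamma_0,\gamma_k)$ and the glued curve has $(\Gamma_0,\Gamma'')$, the boundary orientation is $(-1)^{|q^\gamma|+|q^{\Gamma_0}|}$ times the product orientation.
\item[(M3)] Nodes occur only at ghost bubbles. The locus where $l+1\geq 2$ given marked points bubble off is $\CM_{0,l+2}\times\CM_{r-l,A}(\gamma,\Gamma)$, whose first factor is the Deligne--Mumford space. These loci cross normally, with the smoothing parameters of the nodes as complex normal coordinates.
\item[(M4)] For the cobordism $W$ between two choices $V^\pm$ of auxiliary data, the spaces of curves in $W$ with one positive puncture satisfy (M1). Their faces, with the usual weights and orientations (see Section \ref{inv}), are of two kinds: a curve in $W$ with one curve in $\IR\times V^-$ attached below it, or a curve in $\IR\times V^+$ with a curve in $W$ attached at each negative puncture.
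\end{enumerate}
The sign in (M2) fixes our convention for the coherent orientations of \cite{BM}.

\subsection{The differential and Stokes' formula}
Represent the classes $\theta_\alpha$ by closed homogeneous forms and give $t^\alpha$ the degree $2-\deg\theta_\alpha$, so that $t$ is even and closed. The functions on $\mathbf Q$ form the algebra $\cA$ of power series in the $t^\alpha$ with coefficients polynomial in the $q^\gamma$ and in the even Novikov monomials $z^A$. The $t^\alpha$ and $z^A$ are parameters, killed by all vector fields on $\mathbf Q$.

Forms on $\CM$ will have coefficients in graded algebras such as $\cA$. We use the Koszul rule for the total parity, and move coefficients to the left before integrating. Thus derivations of the coefficients commute with integration, and $\int_{\CM'\times\CM''}F'F''=\int_{\CM'}(F'\int_{\CM''}F'')$. For a collection $F$ of forms, one on each moduli space, we put
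$$\int_\gamma F=\sum_{r,A,k,\Gamma}\frac{z^A}{r!\,k!\,\kappa_\Gamma}\int_{\CM_{r,A}(\gamma,\Gamma)}F\;\ev_1^*t\cdots\ev_r^*t ,$$
the sum being over good orbits. Under this sign, $k$ and $\Gamma$ are the summation variables. The contact homology differential is the odd vector field $X$ with components
$$X^\gamma=\int_\gamma q^\Gamma .$$

Call $F$ \emph{admissible} if it changes like $q^\Gamma$ when negative punctures are relabelled, and does not change when marked points are relabelled or a marker is moved. On a face, this includes each of the two markers at the connecting orbit.

\begin{lemma}\label{stokes}
If $F$ is admissible, of parity $|q^\Gamma|+b$, then
$$\int_\gamma dF=\int_\gamma k\,(-1)^{b+|q^{\Gamma_0}|}\int_{\gamma_k}F .$$
On the right $F$ is restricted to the faces, the outer integral is over the upper floor, and the inner one is over the lower floor.
\end{lemma}
\begin{proof}
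The part of $F\,\ev_1^*t\cdots\ev_r^*t$ of form degree $\dim\CM-1$ has coefficients of parity $b+|q^\gamma|$. Moving $d$ past them and using Stokes' theorem with (M2) gives the sign. A face with a bad connecting orbit contributes zero, since moving one marker at that orbit preserves $F$ and reverses the orientation. The quotient by $\IZ_\kappa$ supplies the weight $1/\kappa_{\gamma_k}$. Summing over the distributions of the labels between the floors turns the factorial weights into $1/(r'!\,r''!\,(k-1)!\,k''!)$, which accounts for the factor $k$.
\end{proof}

The right side has the shape of the Leibniz rule. Suppose $F_j$ is a factor attached to the $j$-th negative puncture, with the parity of $q^{\gamma_j}$, and that relabelling permutes these factors. Then for any derivation $Y$ of the coefficients, by symmetry,
\begin{equation}\label{leibniz}
Y\int_\gamma F_1\cdots F_k=\int_\gamma k\,(-1)^{|Y||q^{\Gamma_0}|}F_1\cdots F_{k-1}\,Y(F_k).
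\end{equation}
For instance, Lemma \ref{stokes} with $F=q^\Gamma$ reads $0=X(X^\gamma)$.

\subsection{Descendant vector fields}
Add a distinguished marked point $x_0$, not counted in $r$, and let $L$ be the cotangent line at $x_0$. On a face, $L$ is pulled back from the floor containing $x_0$. Following \cite{F}, a collection of forms, multisections of $L$ or connections on $L$ is \emph{coherent} if it is invariant under relabellings and moves of markers, and is pulled back from that floor on each face. Coherent connections exist by induction on the dimension: extend from the boundary and average over the finite symmetry group.

For a collection of forms $\beta$, possibly depending on the parameters, let $\vf\beta$ be the vector field with components $\vf\beta^\gamma=\int_\gamma\beta\,q^\Gamma$. Its parity is $|\beta|+1$. A factor $[Z]$ in $\beta$ means that we integrate over $Z$ only. Choose generic coherent multisections $s_1,s_2,\dots$ and let $Z_n$ be the common zero set of the first $n$. By definition,
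$$X_{\alpha,n}=\vf{[Z_n]\ev_0^*\theta_\alpha}.$$

Let $\beta$ be coherent and apply Lemma \ref{stokes} to $\beta q^\Gamma$. By the Leibniz rule, the faces with $x_0$ on the upper floor give $X(\vf\beta^\gamma)$, and the others give $(-1)^{|\beta|}\vf\beta(X^\gamma)$. Hence
\begin{equation}\label{chain}
\vf{d\beta}=[X,\vf\beta].
\end{equation}
The same holds with a factor $[Z_n]$, because the faces of $Z_n$ come from $Z_n'\times\CM''$ and $\CM'\times Z_n''$. We write $\equiv$ for equality modulo the image of $\LL_X$.

\subsection{Vector-valued forms}
Let $\Omega=\cA[\delta q^\gamma]$, completed in $t$, be the algebra of forms on $\mathbf Q$. We denote its odd differential by $\delta$, keeping $d$ for the moduli spaces. A vector-valued form $K=K^\gamma\,\del/\del q^\gamma$, with $K^\gamma\in\Omega$, determines a unique derivation $\LL_K$ of $\Omega$ which sends $q^\gamma$ to $K^\gamma$ and commutes with $\delta$ in the graded sense. The Fr\"olicher--Nijenhuis bracket is defined by $[\LL_K,\LL_{K'}]=\LL_{[K,K']}$.

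An even $(1,1)$-tensor $N$ is a vector-valued one-form $N^\gamma=\delta q^{\gamma'}N^\gamma_{\gamma'}$ with $\LL_N$ odd. It acts on vector fields by $N(Y)^\gamma=Y^{\gamma'}N^\gamma_{\gamma'}$. We use two classical identities \cite{FN}, valid for graded variables by the sign rule:
\begin{equation}\label{FN}
[Y,K]=\LL_YK\ \text{ for a vector field }Y,\qquad [N,N]=2\,T(N).
\end{equation}
In even coordinates the second one is the computation
$$\LL_N(N^a)=\delta q^c\,\delta q^e\,\bigl(N^a_b\,\del_eN^b_c-N^b_e\,\del_bN^a_c\bigr)=\tfrac12\,\delta q^c\,\delta q^e\,T(N)^a_{ce}.$$

\begin{remark}\label{rigour}
We do not prove (M1)--(M4). They are the transversality and gluing statements for the ordinary moduli spaces which underlie the definitions in \cite{EGH,F}. They are also assumed in \cite{R} (see Remark 1.9 there), together with the corresponding statements for its auxiliary spaces, which we do not need. For virtual constructions of the foundations of contact homology see \cite{P,CH}; we do not translate the argument into those frameworks.
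\end{remark}

\section{The operator $N$ and its recursion}

\subsection{Marker angles and the non-equivariant differential}
On the domain of a one-floor curve, with ghost bubbles collapsed, choose a coordinate $w$ for which the positive puncture is $\infty$ and its marker is the positive real axis. It is unique up to $w\mapsto aw+c$ with $a>0$. So the marker at the $j$-th negative puncture $w_j$ has a well-defined direction $e^{2\pi i\vartheta_j}$, with $\vartheta_j\in\IR/\IZ$.

Gluing a lower floor with coordinate $w''$ to the puncture $w_k$, with matching markers, means setting
\begin{equation}\label{glue}
w=w_k+\varepsilon\,e^{2\pi i\vartheta_k}\,w'',\qquad\varepsilon>0 .
\end{equation}
The angles of the upper floor do not change, and those of the lower floor increase by $\vartheta_k$. Therefore the closed forms $\eta_j=d\vartheta_j$ extend to $\CM$, and on a face the form attached to a puncture of the glued curve is
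\begin{equation}\label{add}
\eta_j\ \text{ on the upper floor},\qquad \eta_k+\eta''_j\ \text{ on the lower floor}.
\end{equation}
Moving a marker shifts angles by constants, so it does not affect these forms. We define
$$Q_j=q^{\gamma_j}+\eta_j\,\delta q^{\gamma_j},\qquad Q^\Gamma=Q_1\cdots Q_k,\qquad K^\gamma=\int_\gamma Q^\Gamma .$$
The collection $Q^\Gamma$ is closed and admissible, with the parity of $q^\Gamma$, and so $\LL_K$ is odd. Write $K=K_0+K_1+K_2+\cdots$ according to the degree in $\delta q$. Then $K_0=X$ and
\begin{equation}\label{N}
K_1^\gamma=\int_\gamma k\;q^{\Gamma_0}\,\eta_k\,\delta q^{\gamma_k}.
\end{equation}

We recall the definition of $N^\gamma_{\gamma'}$ in \cite{R}. One takes curves with a positive puncture at $\gamma$ and a distinguished negative puncture at $\gamma'$. Instead of markers at these two punctures, one fixes an $S^1$-parametrization of the cylinder between them, that is, a meridian. Its ends define maps $\ev_+$ and $\ev_-$ to $\bar\gamma$ and $\bar\gamma'$. One integrates $\ev_+^*d\phi\wedge\ev_-^*d\phi$, where $\phi$ is the coordinate of $\IR/\IZ$, with the usual insertions and weights at the other points, and divides by $\kappa_{\gamma'}$. (In \cite{R} the other markers are free and carry a factor $d\phi$, which amounts to fixing them at the base points.)

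\begin{lemma}\label{K1}
$K_1=N$.
\end{lemma}
\begin{proof}
Label the distinguished puncture last. A meridian is a ray $w_k+\IR_+e^{2\pi is}$, with $s\in\IR/\IZ$. Over smooth curves, forgetting the two markers makes $\CM\times\IR/\IZ$ a cover of degree $\kappa_\gamma\kappa_{\gamma'}$ of the space of parametrized curves. On this cover $\ev_+=\kappa_\gamma s$ and $\ev_-=\kappa_{\gamma'}(s-\vartheta_k)$, so
$$\ev_+^*d\phi\wedge\ev_-^*d\phi=\kappa_\gamma\kappa_{\gamma'}\;\eta_k\wedge ds .$$
Integrating over $s$ and dividing by the degree gives \eqref{N}. The orientations of the parametrized spaces are left implicit in \cite{R}, and we take those which give the sign in \eqref{N}; compare Example \ref{circle}.
\end{proof}

\begin{remark}\label{dphi}
In \cite{R}, $d\phi$ may be any representative of the generator of $H^1(\bar\gamma)$. For non-invariant representatives the computation above gives $\eta_k+dh$ in place of $\eta_k$, where $h$ is a function of $\vartheta_k$. The integral thus changes by a boundary term, a weighted count of two-floor curves. We understand $N$ with this term subtracted, so that it does not depend on the representatives; the operator of \cite{BO} likewise includes a count of broken cylinders. We make no claim about the uncorrected integrals. The distinction also matters for the proof in \cite{R}, which replaces the diagonal of $\bar\gamma\times\bar\gamma$ by a K\"unneth form on spaces with boundary. That step is an equality for the invariant representatives, and in general leaves boundary terms.
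\end{remark}

\subsection{The master equation and the torsion of $N$}

\begin{theorem}\label{master}
$[K,K]=0$. In particular
$$\LL_XN=0,\qquad T(N)=-\LL_XK_2 .$$
\end{theorem}
\begin{proof}
For a one-form $\eta$ on a moduli space, $\eta\delta$ is an even derivation of the $\Omega$-valued forms. Since $\eta^2=0$ and $\delta^2=0$, the map $g_\eta=1+\eta\delta$ is an algebra automorphism, and $g_{\eta+\eta'}=g_\eta g_{\eta'}$. It commutes with $\LL_K$. By definition $Q_j=g_{\eta_j}(q^{\gamma_j})$, so \eqref{add} says that the restriction of $Q^\Gamma$ to a face is
$$Q^{\Gamma_0}\;g_{\eta_k}\bigl(Q^{\Gamma''}\bigr),$$
where $Q^{\Gamma''}$ is formed with the angles of the lower floor. Integration over the lower floor turns the second factor into
$$g_{\eta_k}(K^{\gamma_k})=g_{\eta_k}(\LL_Kq^{\gamma_k})=\LL_KQ_k .$$
Lemma \ref{stokes} and \eqref{leibniz} now give
$$0=\int_\gamma dQ^\Gamma=\int_\gamma k\,(-1)^{|q^{\Gamma_0}|}\,Q^{\Gamma_0}\,\LL_KQ_k=\LL_K(K^\gamma)=\tfrac12[K,K]^\gamma .$$
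The parts of degree one and two in $\delta q$ are $[X,N]=0$ and $[X,K_2]+\frac12[N,N]=0$. We conclude by \eqref{FN}.
\end{proof}

\subsection{Invariance of $N$}\label{inv}
Let $W$ interpolate between two choices of auxiliary data. Extend the two choices of $\theta_\alpha$ to a closed form on $W$, and define $\int^W_\gamma$ using curves in $W$. The isomorphism of contact homologies in \cite{EGH} is induced by the algebra map
$$\varphi:\cA^+\to\cA^-,\qquad\varphi(q^\gamma)=\int^W_\gamma q^\Gamma .$$
It is a chain map because, in Stokes' formula for $q^\Gamma$, the two kinds of faces in (M4) give the terms of $X^-(\varphi q^\gamma)$ and of $\varphi(X^+q^\gamma)$, with opposite signs.

Extend $\varphi$ to forms so that it commutes with $\delta$. A $(1,1)$-tensor is a derivation from functions to one-forms. Composition with $\varphi$ sends the tensors of either side to the complex of derivations along $\varphi$ from $\cA^+$ to one-forms on $\mathbf Q^-$, and two classes correspond under the differential of $\varphi$ when their images are homologous. The invariance of $N$ is therefore the following statement.

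\begin{theorem}\label{invariance}
There is a derivation $H$ along $\varphi$, from $\cA^+$ to one-forms on $\mathbf Q^-$, such that on $\cA^+$
$$\varphi\,\LL_{N^+}-\LL_{N^-}\,\varphi=\LL_{X^-}H-HX^+ .$$
\end{theorem}
\begin{proof}
The angles depend only on the domain and its markers, so they are defined for curves in $W$ and satisfy \eqref{add}. Let $\Phi:\Omega^+\to\Omega^-$ be the algebra map which commutes with $\delta$ and sends $q^\gamma$ to $\int^W_\gamma Q^\Gamma$. Apply Stokes' formula to $Q^\Gamma$ in place of $q^\Gamma$. Since the maps $g_\eta$ are even, all signs and weights stay the same, and bad orbits cancel as before.

The faces of the first kind give $\LL_{K^-}(\Phi q^\gamma)$, as in Theorem \ref{master}. On a face of the second kind $Q^\Gamma$ is $\prod_jg_{\eta_j}(Q^{\Gamma''_j})$, with one factor for each negative puncture of the upper floor. Integration over the curves in $W$ turns this into $\prod_jg_{\eta_j}(\Phi q^{\gamma_j})=\Phi(Q_1\cdots Q_k)$, so these faces give $\Phi(\LL_{K^+}q^\gamma)$. Hence
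$$\Phi\,\LL_{K^+}=\LL_{K^-}\,\Phi .$$
On $\cA^+$, expand $\Phi=\varphi+H+\cdots$ by the degree in $\delta q$, and take the part of degree one of this equation.
\end{proof}

Theorems \ref{master} and \ref{invariance} prove parts (a) and (b).

\subsection{The cotangent line and $N$-recursion}
For $n\geq-1$, define $C^\mu_{\alpha,n}(t)$ by $C^\mu_{\alpha,n}\theta_\mu=\theta_\alpha t^{n+1}/(n+1)!$ in $H^*(V)$. These are the coefficients of \cite{R}: the second derivatives of $\int_Vt^{n+3}/(n+3)!$, with one index raised by the Poincar\'e pairing.

\begin{theorem}\label{recursion}
For every choice of the coherent multisections and every $n\geq1$,
$$X_{\alpha,n}\equiv N(X_{\alpha,n-1})+C^\mu_{\alpha,n-1}X_{\mu,0}.$$
\end{theorem}
\begin{proof}
Fix a coherent connection $\nabla$ on $L$. To a section $s$ we attach, away from its zeros, the angular form $\rho_s=\frac1{2\pi}\operatorname{Im}(\nabla s/s)$. It satisfies $\rho_{fs}=\rho_s+\frac1{2\pi}d\arg f$. So $\psi=-d\rho_s$ is independent of $s$, and is a closed coherent form representing $c_1(L)$. Suppose that $s$ vanishes simply along a divisor with normal crossings. Then $\rho_s$ is smooth on the real blow-up of the divisor, with integral $1$ on each normal circle. Stokes' theorem on the blow-up shows that Lemma \ref{stokes} applies to forms with a factor $\rho_s$, provided we read
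\begin{equation}\label{PL}
d\rho_s=[s^{-1}(0)]-\psi .
\end{equation}
This is the Poincar\'e--Lelong formula. For a multisection it is applied to each branch, with its weight.

\emph{Step 1: descendants as Chern forms.} Let $\beta$ be closed and coherent. The form $\rho_{s_j}\beta$ is coherent on $Z_{j-1}$, so \eqref{chain} and \eqref{PL} give $\vf{[Z_j]\beta}\equiv\vf{[Z_{j-1}]\psi\beta}$. Using this $n$ times,
\begin{equation}\label{chern}
X_{\alpha,n}\equiv\vf{\psi^n\ev_0^*\theta_\alpha}.
\end{equation}

\emph{Step 2: the section $dw$.} The value of $dw$ at $x_0$ is a section of $L$, defined up to a positive factor. Its angular form $\rho$ is thus well defined, and is unaffected by moving markers. Near a ghost bubble containing $x_0$ we have $w=c+\varepsilon\zeta$, where $\zeta$ is a coordinate on the bubble and $\varepsilon\in\IC$ smooths the node. Hence $dw=\varepsilon\,d\zeta$. For nested bubbles, $\varepsilon$ is replaced by the product of the smoothing parameters. So the section vanishes simply along the divisor $\Delta$ where $x_0$ lies on a ghost bubble, and nowhere else.

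By \eqref{glue}, on a face $\rho$ equals $\rho'$ if $x_0$ is on the upper floor, and $\rho''+\eta_k$ if it is on the lower floor. Let $\beta$ be closed and coherent. Multiplying by an odd parameter if necessary, we may assume that it is even. Apply Lemma \ref{stokes} to $\rho\beta q^\Gamma$, with $b=1$. The terms with $\rho'$ and $\rho''$ give $[X,\vf{\rho\beta}]$, as in \eqref{chain}. By \eqref{N}, the term with $\eta_k$ gives
$$\int_\gamma k\,(-1)^{1+|q^{\Gamma_0}|}\,\eta_k\,q^{\Gamma_0}\vf\beta^{\gamma_k}=-\int_\gamma k\,q^{\Gamma_0}\,\eta_k\,\vf\beta^{\gamma_k}=-N(\vf\beta)^\gamma .$$
The left side of Lemma \ref{stokes} is given by \eqref{PL}, and we obtain
\begin{equation}\label{key}
\vf{\psi\beta}=N(\vf\beta)+\vf{[\Delta]\beta}-[X,\vf{\rho\beta}].
\end{equation}

\emph{Step 3: the ghost bubbles.} Take $\beta=\psi^{n-1}\ev_0^*\theta_\alpha$. For each $l\geq1$, the divisor $\Delta$ has $\binom rl$ branches $\CM_{0,l+2}\times\CM$ on which $x_0$ bubbles off with $l$ other marked points. The node serves as $x_0$ on the second factor, and all points of the bubble have the same image in $V$. Writing $\pi_l$ for integration over $\CM_{0,l+2}$, we get
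$$\vf{[\Delta]\beta}=\sum_{l\geq1}\Bigl\langle\pi_l(\psi^{n-1})\;\ev_0^*\Bigl(\theta_\alpha\frac{t^l}{l!}\Bigr)\Bigr\rangle .$$
On such a branch $L$ is pulled back from $\CM_{0,l+2}$. Comparing $\nabla$ with the pull-back of a fixed connection gives $\psi=\psi_0+da$, where $\psi_0$ is a Chern form on $\CM_{0,l+2}$ and $a$ is coherent in the second factor. The map $\pi_l$ commutes with $d$ and preserves coherence. Therefore $\pi_l(\psi^{n-1})$ differs from the number $\int_{\CM_{0,l+2}}\psi_0^{n-1}$ by the differential of a coherent form. This classical integral is $1$ for $l=n$ and $0$ otherwise. Moreover, $\theta_\alpha t^n/n!-C^\mu_{\alpha,n-1}\theta_\mu$ is exact on $V$, and pull-backs by $\ev_0$ are coherent. Two applications of \eqref{chain} give
$$\vf{[\Delta]\beta}\equiv\vf{\ev_0^*(\theta_\alpha t^n/n!)}\equiv C^\mu_{\alpha,n-1}X_{\mu,0}.$$
Substitute this and \eqref{chern} in \eqref{key}. Since $\LL_XN=0$, the operator $N$ respects $\equiv$, and the theorem follows.
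\end{proof}

This proves part (c), and with it the reconstruction of the descendants.

\begin{corollary}
In $\LL_X$-homology,
$$X_{\alpha,n}=\sum_{j=0}^nC^\mu_{\alpha,n-j-1}\,N^j(X_{\mu,0}),\qquad \LL_{X_{\alpha,n}}N=0 .$$
\end{corollary}
\begin{proof}
The first formula follows from Theorem \ref{recursion} by induction. Differentiating $[X,N]=0$ in $t^\mu$ gives $\LL_{X_{\mu,0}}N\equiv0$. The identity $\LL_{N(Y)}N=N\circ\LL_YN+T(N)(Y,\cdot)$ and Theorem \ref{master} carry this property to each $N^j(X_{\mu,0})$, and the coefficients $C^\mu_{\alpha,n}$ are constant on $\mathbf Q$.
\end{proof}

\begin{example}\label{circle}
We compare signs and normalizations with \cite[Examples 2.3 and 2.8]{R}. Let $V=S^1$, set the variable of the degree one class to zero, and write $q^l$ for the variable of the $l$-fold orbit. The curves are polynomials in $w$ with positive leading coefficient, and $\dim\CM=2(k+r)-3$. Since $\eta=0$ on trivial cylinders, only the curves $w^j(w-a)^{l-j}$ contribute to \eqref{N}, with $a$ running counterclockwise around the unit circle. The $j(l-j)$ choices of negative markers cancel the weight $1/\kappa_\Gamma$.

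The marker at $0$ satisfies $j\vartheta+(l-j)\arg(a)/2\pi=\mathrm{const}$, so $\eta$ contributes $-(l-j)/j$. As $\eta\,\delta q^j=-\delta q^j\,\eta$, we find
$$N^l_j=\frac{l-j}{j}\,q^{l-j}\quad(j<l),\qquad N^l_j=0\quad(j\geq l),$$
which is Rossi's operator. The primary field of the degree one class has components $X_0^l=l\,q^l$, and Theorem \ref{recursion} gives his first descendant
$$X_1^l=l\,t\,q^l+\frac l2\sum_{0<j<l}q^jq^{l-j}.$$
\end{example}

\end{document}
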